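\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Classification and linear stability of swaying oscillons \\ in the signum-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all finite energy solutions of the (1+1)-dimensional signum-Gordon equation that vanish at two instants and keep one sign in between. They are finite chains of swaying oscillons. For every smooth subluminal motion of the borders we then solve the linear stability problem exactly. Perturbations grow at most linearly in time, and the Floquet multipliers are $1$ and $\exp(\pm 2i\arccos(1/m))$, $m=2,3,\ldots$, independently of the motion. Although the sign function has no linear approximation, we prove that this linear theory describes every finite energy solution close to the oscillon, with an explicit bound on the error.
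\end{abstract}

\vspace*{1cm} \noindent PACS: 05.45.-a, 03.50.Kk, 11.10.Lm

\section{Introduction}

Localized oscillations of a real scalar field occur in many nonlinear models, and as a rule they slowly radiate their energy away \cite{osc}. The signum-Gordon model, with the V-shaped potential $|\varphi|$ \cite{V}, is an exception. Arod\'z, Klimas and Tyranowski found in it an exactly periodic oscillon of finite size \cite{AKT}. Arod\'z and \'Swierczy\'nski showed that such an oscillon can sway with a constant speed \cite{AS}, and \'Swierczy\'nski extended the construction to nonuniform motion of the borders \cite{S}. Numerical studies indicate that these objects are the main constituents of radiation in the model \cite{num}. Recently they have been derived anew by Fourier methods \cite{KLS}.

These constructions leave two questions. The first is whether the list is complete, and why all its members of a given period have the same energy. The degeneracy was noticed, and left unexplained, in \cite{AS}. The closest result known to us assumes static borders and concludes that the width is an integer multiple of the period \cite{KLS}. The second question is stability. It was raised in \cite{AKT}, where the lack of a linear approximation to $\sign\varphi$ was named as the main obstacle. It was observed there that a small perturbation is a free wave away from the zeros of the field, but what happens at the zeros was left open. To our knowledge the later evidence is numerical \cite{num}.

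The present paper addresses both questions. First, we show that the scheme proposed in \cite{AS} for generating periodic solutions gives exactly the finite chains of swaying oscillons. No ansatz and no assumption on the support are needed (Theorem 1). Second, we obtain all Floquet multipliers in closed form and a sharp bound on the growth of linear perturbations (Theorem 2). Third, we prove that the nonlinear evolution is Lipschitz continuous at the oscillon (Theorem 3) and that our linear problem is its derivative (Theorem 4). Theorems 2--4 cover the oscillon of \cite{AKT}, the oscillons of \cite{AS} with $|v|<1$, and all other smooth subluminal motions.

Floquet modes of oscillons are also studied in models with smooth potentials \cite{Floq}, and linear stability of static compactons is discussed in \cite{ASW}. Our situation differs from both. The background depends on time, it has free boundaries, and it passes through the singular point of the potential twice in each period.

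The paper is arranged as follows. Section 2 fixes the class of solutions. The oscillons are classified in Section 3, and their linear perturbations are found in Section 4. Sections 5 and 6 deal with the full nonlinear equation. Section 7 sums up the results and their limits.

\section{Preliminaries}

The field equation is
\begin{equation}\label{sg}
\varphi_{tt}-\varphi_{xx}+\sign\varphi=0,\qquad \sign 0=0 .
\end{equation}
By a solution we mean a continuous function that obeys (\ref{sg}) in the sense of distributions and whose energy
\[
E=\int dx\,\Big[\tfrac12(\varphi_t^2+\varphi_x^2)+|\varphi|\Big]
\]
is bounded on bounded time intervals. We do not assume that the Cauchy problem has a unique solution. Our statements hold for every solution.

The functions $p=\varphi_t+\varphi_x$ and $q=\varphi_t-\varphi_x$ satisfy
\begin{equation}\label{pq}
(\partial_t-\partial_x)p=(\partial_t+\partial_x)q=-\sign\varphi .
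\end{equation}
Thus $p$ is Lipschitz continuous along almost every left-moving ray $x+t=\mbox{const}$, and $q$ along almost every right-moving ray. This defines $p$ and $q$ on time slices and on other uniformly spacelike graphs. Multiplying (\ref{pq}) by $p$ and $q$ shows that $E$ is conserved. As for any function in $H^1_{\rm loc}$, the first derivatives of $\varphi$ vanish almost everywhere on the set $\varphi=0$.

The scaling $\varphi\to l^2\varphi(x/l,t/l)$ preserves (\ref{sg}) and multiplies $E$ by $l^3$. We use it to make the half-period equal to $1$. The normalization of \cite{AKT,AS} is recovered with $l=1/2$.

Two classical inequalities will be needed \cite{Stein}. Hardy's inequality says that $\int_0^a(u/x)^2dx\le4\int_0^a u'^2dx$ if $u(0)=0$. The Hardy--Littlewood theorem says that the maximal function
\[
\hat u(x)=\sup_{a>0}\frac1{2a}\int_{x-a}^{x+a}|u|
\]
obeys $\|\hat u\|_2\le C\|u\|_2$. Below, $C$ and $c$ are positive constants that may change from line to line. They depend at most on the oscillon considered.

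\section{The swaying oscillons}

We first write the oscillons of \cite{AKT,AS,S} in a form suited to our purposes. Let $\gamma$ be a function on $[0,1]$ with $|\gamma(t)-\gamma(t')|\le|t-t'|$. The intervals $J_t=[\gamma(t)-t,\gamma(t)+t]$ grow with $t$, and $J_1$ has length 2. Hence there is a 2-periodic function $f$, with values in $[0,1]$, such that
\begin{equation}\label{f}
\{y: f(y)\le t\}=J_t+2\mathbb Z,\qquad 0\le t\le1 .
\end{equation}
Put $I_t=(\gamma(t),\gamma(t)+2)$ and
\begin{equation}\label{Phi}
\Phi_\gamma(x,t)=\frac{t^2}2-\frac12\int_{x-t}^{x+t}f(y)\,dy\quad\mbox{for }x\in I_t,
\qquad \Phi_\gamma=0\quad\mbox{otherwise}.
\end{equation}
By (\ref{f}), $\int_{J_t}f=t^2$. Therefore $\Phi_\gamma$ vanishes on both borders and at $t=0,1$.

Let $\rho(x,t)$ be the distance from $x$ to the complement of $I_t$, and let $\theta=\dist(t,\mathbb Z)$. We claim that $\Phi_\gamma\le0$ and
\begin{equation}\label{low}
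|\Phi_\gamma|\ge\tfrac14\,\rho\min(\rho,\theta).
\end{equation}
Regard $J=[x-t,x+t]$ and $J_t$ as arcs of the circle $\mathbb R/2\mathbb Z$. They have equal lengths, so for $x\in I_t$
\[
-2\Phi_\gamma=\int_Jf-\int_{J_t}f=\int_{J\triangle J_t}|f-t| ,
\]
where $\triangle$ denotes the symmetric difference. The ends of $J_t$ move with speed at most 2, hence $|f(y)-t|\ge\frac12\dist(y,\partial J_t)$. For $\gamma=0$ we have $|f(y)-t|=\dist(y,\partial J_t)$. Thus $|\Phi_\gamma|$ is at least one half of $|\Phi_0|$ taken at the same $\rho$ and $t$. On the ranges $\rho\le\theta$, $\theta\le\rho\le1-\theta$ and $\rho\ge1-\theta$ the latter equals, respectively,
\[
\tfrac12\rho^2,\qquad \theta\rho-\tfrac12\theta^2,\qquad \theta-\theta^2-\tfrac12(1-\rho)^2 .
\]
In each case this is at least $\frac12\rho\min(\rho,\theta)$, which gives (\ref{low}).

Inside the oscillon
\begin{equation}\label{pqPhi}
p=t-f(x+t),\qquad q=t-f(x-t).
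\end{equation}
By (\ref{f}), these values vanish where the corresponding ray crosses a border, for almost every ray. So (\ref{pq}) holds and $\Phi_\gamma$ is a solution. Odd reflections in the lines $t=0$ and $t=1$ extend it to a solution of period 2, with $\gamma$ extended as an even 2-periodic function. The choice $\gamma(t)=vt$ gives the oscillons of \cite{AS}.

This form explains the degeneracy. At $t=0$ the field vanishes and its velocity on $I_0$ is $-f$. By (\ref{f}), the values of $f$ are uniformly distributed in $[0,1]$ for every $\gamma$. A change of the swaying motion only rearranges the initial velocity, and rearrangements preserve
\[
E=\frac12\int_{I_0}f^2dx=\int_0^1t^2dt=\frac13 .
\]
For $l=1/2$ this is the value $1/24$ found in \cite{AS}.

The scheme of \cite{AS} produces a periodic solution from any nonpositive solution that vanishes at two instants. We now determine all such solutions.

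\begin{theorem}
Let $\varphi\le0$ be a solution on the strip $0\le t\le1$ with $\varphi(x,0)=\varphi(x,1)=0$. Then $E=k/3$ for an integer $k\ge0$, and $\varphi=\Phi_{\gamma_1}+\dots+\Phi_{\gamma_k}$, where the $\gamma_j$ are 1-Lipschitz and $\gamma_{j+1}\ge\gamma_j+2$.
\end{theorem}

Assume $E>0$, and let $\chi$ be the indicator function of the set $\varphi<0$. Put $g_0=-\varphi_t(\cdot,0)\ge0$ and $g_1=\varphi_t(\cdot,1)\ge0$. Along almost every left-moving ray, $p$ increases from a value of $-g_0$ to a value of $g_1$, with derivative $\chi$. This derivative vanishes almost everywhere on the set $p=0$. It equals 1 almost everywhere on the set $p\ne0$, because $\varphi\neq0$ there. Consequently $\chi=1$ precisely during the initial time $g_0$ and the final time $g_1$, and these two intervals do not overlap. The same is true for right-moving rays.

For fixed $t$ let $a(x)$ and $b(x)$ be the indicators of the conditions $g_0(x+t)>t$ and $g_1(x-t+1)>1-t$. With $\lambda=2t$ and $\lambda'=2-2t$, the two families of rays give, for almost all $t$ and $x$,
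\begin{equation}\label{tile}
\chi(x,t)=a(x)+b(x-\lambda')=a(x-\lambda)+b(x).
\end{equation}
Since $g_0,g_1\in L^2$, the open set $\{x:\varphi(x,t)<0\}$ has finite measure. It is nonempty, for otherwise $\varphi=p=q=0$ at that time and $E=0$.

Each component $(x-h,x+h)$ of this set has $h>\theta$. Indeed, if $h\le\theta$, the characteristic square $Q$ spanned by the component lies in the strip, and
\[
\varphi(x,t+h)+\varphi(x,t-h)-\varphi(x-h,t)-\varphi(x+h,t)=\frac12\iint_Q\chi .
\]
The left side is nonpositive and the right side is positive, which is impossible. Hence there are finitely many components. Let $\gamma=\gamma(t)$ be the left end of the first one. Its length exceeds $2\theta=\min(\lambda,\lambda')$.

Both $a$ and $b$ vanish to the left of $\gamma$. By (\ref{tile}), $a=b=1$ on $(\gamma,\gamma+2\theta)$. Thus $\gamma(t)+t$ is the essential infimum of $\{g_0>t\}$, and $\gamma(t)-t+1$ is that of $\{g_1>1-t\}$. The first set shrinks with $t$ and the second grows. Therefore $\gamma+t$ is nondecreasing, $\gamma-t$ is nonincreasing, and $\gamma$ extends to a 1-Lipschitz function on $[0,1]$.

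Suppose $\lambda\le\lambda'$. On $(\gamma,\gamma+\lambda')$, Eq.~(\ref{tile}) gives $a(x)=\chi\ge a(x-\lambda)$. Proceeding in steps of length $\lambda$ we get $a=1$ on this whole interval. Then $\chi\ge a(x-\lambda)=1$ on $(\gamma+\lambda,\gamma+2)$. If $\lambda'\le\lambda$ we argue in the same way with $b$. In either case $\chi=1$ almost everywhere on $(\gamma,\gamma+2)$.

It follows that $\psi=\varphi-\Phi_\gamma$ is a free wave in the region $x<\gamma(t)+2$. It vanishes for $x<\gamma(t)$ and at $t=0,1$. Starting from any point of the region, follow a ray in the direction of decreasing $x$, reflecting it at $t=0$ and $t=1$. The broken ray stays in the region and eventually enters the set $x<\gamma(t)$. The value of $\psi_t\pm\psi_x$ carried by it does not change at reflections, because $\psi_x=0$ there. Hence $\psi=0$ for $x\le\gamma(t)+2$.

So $\psi$ and $\Phi_\gamma$ do not overlap, and $\psi$ again satisfies the assumptions of the theorem, with energy $E-1/3$. The procedure stops after finitely many steps. This proves Theorem 1.

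\section{Linear perturbations}

From now on $\Phi=\Phi_\gamma$, where
\begin{equation}\label{gam}
\gamma\in C^2([0,1]),\qquad \max|\gamma'|<1,\qquad \gamma(0)=0 .
\end{equation}
The extended $\gamma$ may have corners at integer times. The first derivatives of $\Phi$ are now Lipschitz continuous and bounded by $C\rho$. At integer times $|\Phi_t|\ge\rho/2$.

Inside the oscillon, the formal variation of $\sign\Phi$ in a direction $\eta$ is $2\eta\,\delta(\Phi)$, which is concentrated at integer times $n$. Outside, a perturbation costs energy of first order in its amplitude, so it should be expelled. This suggests the problem
\begin{equation}\label{lin}
\begin{gathered}
\eta_{tt}=\eta_{xx}\quad(x\in I_t,\ t\notin\mathbb Z),\qquad \eta=0\quad(x\notin I_t),\\
\eta_t(x,n+0)-\eta_t(x,n-0)=-\frac{2\eta(x,n)}{|\Phi_t(x,n)|}
\end{gathered}
\end{equation}
for a continuous function $\eta$. We call the last term a kick. In this section (\ref{lin}) is studied on its own. It is justified in Section 6. We use the norm $\|\eta\|_t^2=\int(\eta_t^2+\eta_x^2)dx$.

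Without the kicks, $\eta=A(x+t)+B(x-t)$ with
\begin{equation}\label{refl}
A(\gamma+t)+B(\gamma-t)=0=A(\gamma+2+t)+B(\gamma+2-t),\qquad\gamma=\gamma(t).
\end{equation}
As $\gamma$ is 2-periodic, $A$ and $B$ are 4-periodic. The free evolution is therefore bounded uniformly in time. By Hardy's inequality each kick is bounded in $L^2$ by $C\|\eta_x\|_2$. Hence (\ref{lin}) has a unique solution for all data of finite norm.

\begin{theorem}
Every solution of (\ref{lin}) obeys
\begin{equation}\label{growth}
\|\eta\|_t\le C(1+|t|)\,\|\eta\|_{1/2},
\end{equation}
and linear growth does occur. The spectrum of the evolution operator over one period lies on the unit circle. Its eigenvalues are $1$, with infinite multiplicity, and
\begin{equation}\label{mu}
\mu_m^\pm=\exp\Big(\pm2i\arccos\frac1m\Big),\qquad m=2,3,\ldots,
\end{equation}
each with a one-dimensional eigenspace.
\end{theorem}

The idea is to label points by the value of $|\Phi_t|$, so that the rearrangement drops out. For $0\le\tau\le1$ put
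\[
x_-=\gamma(\tau)+\tau,\quad x_+=\gamma(\tau)+2-\tau,\qquad y_\pm=\gamma(\tau)+1\pm\tau .
\]
At even times $|\Phi_t|=\tau$ at the points $x_\pm$. At odd times $|\Phi_t|=1-\tau$ at the points $y_\pm$. For even $n$ define
\[
U_n(\tau)=\eta(x_+,n)+\eta(x_-,n),\qquad V_n(\tau)=\eta(x_+,n)-\eta(x_-,n),
\]
and for odd $n$ do the same with $y_\pm$. All these functions belong to $H^1(0,1)$. Each $V_n$ vanishes at both ends, while $U_n$ vanishes at $\tau=0$ for even $n$ and at $\tau=1$ for odd $n$.

For $0<t<1$, conditions (\ref{refl}) taken at the time $\tau$ give
\[
\eta(y_-,1)=A(x_+)-A(x_-),\qquad \eta(y_+,1)=B(x_-)-B(x_+).
\]
Thus $V_1=-V_0$ and $U_1=\int_{x_-}^{x_+}\eta_t(x,+0)\,dx$. The world-sheet is symmetric about every integer time. Therefore, for all $n$,
\begin{equation}\label{step}
V_{n+1}=-V_n,\qquad U_{n\pm1}=\pm\int\eta_t(x,n\pm0)\,dx ,
\end{equation}
where the integral runs over $(x_-,x_+)$ for even $n$ and over $(y_-,y_+)$ for odd $n$. Now add the two formulas for $U_{n\pm1}$, insert the kick, and change the integration variable to the label of the point. With $W=\gamma'V_0$ the result is
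\begin{equation}\label{rec}
U_{n+1}+U_{n-1}=
\begin{cases}
-2K(U_n-W), & n\mbox{ even},\\
-2K^*(U_n-W), & n\mbox{ odd},
\end{cases}
\end{equation}
where
\[
Ku(\tau)=\int_\tau^1\frac{u(\sigma)}{\sigma}\,d\sigma,\qquad
K^*u(\tau)=\int_0^\tau\frac{u(\sigma)}{1-\sigma}\,d\sigma .
\]
The swaying motion enters only through the time-independent source $W$.

The operator $K$ maps $H_0=L^2(d\tau/\tau)$ to $H_1=L^2(d\tau/(1-\tau))$, and $K^*$ is its adjoint. It is bounded, since its squared Hilbert--Schmidt norm is $\iint_{\tau<\sigma}d\tau\,d\sigma/(\sigma(1-\tau))=\pi^2/6$. Let $P_m$ be the Legendre polynomials in the variable $2\tau-1$, and put
\[
a_m=P_{m-1}+P_m,\qquad b_m=P_{m-1}-P_m,\qquad m\ge1 .
\]
Then $a_m(0)=b_m(1)=0$, and the standard recurrences give $\tau b_m'=-ma_m$ and $(1-\tau)a_m'=mb_m$. That is,
\[
Ka_m=\frac1m\,b_m,\qquad K^*b_m=\frac1m\,a_m .
\]
So the $a_m$ are orthogonal in $H_0$, the $b_m$ are orthogonal in $H_1$, and $a_m$, $b_m$ have equal norms. Both systems are complete, because they span all polynomials that vanish at the relevant end. We normalize them to 1. In particular $a_1=\sqrt2\,\tau$ and $b_1=\sqrt2\,(1-\tau)$.

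Let $u_n^m$ and $W_n^m$ be the coefficients of $U_n$ and $W$ in the basis $a_m$ for even $n$, and in the basis $b_m$ for odd $n$. Equation (\ref{rec}) separates:
\begin{equation}\label{modes}
u^m_{n+1}+u^m_{n-1}=-\frac2m\,(u^m_n-W^m_n).
\end{equation}
For even $n$ we have $U_n=K^*\big((1-\tau)U_n'\big)$, whence
\begin{equation}\label{pars}
\sum_m m^2|u_n^m|^2=\int_0^1(1-\tau)|U_n'|^2d\tau\ \ge\ c\int_0^1\frac{|U_n|^2}{\tau^2}\,d\tau .
\end{equation}
The inequality follows from Hardy's inequality on $[0,\frac12]$ and from the Schwarz inequality on $[\frac12,1]$. For odd $n$ the same holds with $\tau$ and $1-\tau$ exchanged.

Let $m\ge2$. Equation (\ref{modes}) has a 2-periodic particular solution bounded by $C(|W_0^m|+|W_1^m|)/m$. Its homogeneous solutions conserve
\[
|u_n|^2+|u_{n+1}|^2+\frac2m\,{\rm Re}\,(u_n\bar u_{n+1}),
\]
which lies between $\frac12$ and $\frac32$ times $|u_n|^2+|u_{n+1}|^2$. The $H^1$ norms of $U_0,U_1,V_0$ are bounded by $C\|\eta\|_{1/2}$. By Hardy's inequality, so are the norms of $W$ in $H_0$ and $H_1$. Therefore
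\begin{equation}\label{bdd}
\sum_{m\ge2}m^2|u_n^m|^2\le C\|\eta\|_{1/2}^2\qquad\mbox{for all }n .
\end{equation}

For $m=1$ the source is the same for both parities, $W_n^1=\sqrt2\int_0^1W\,d\tau$. It is therefore not resonant, and
\[
u_n^1=\tfrac12W_0^1+(-1)^n(c_1+c_2n),\qquad |c_1|+|c_2|\le C\|\eta\|_{1/2}.
\]
The last two terms come from symmetries. The time translation mode $\Phi_t$ and the dilation mode $t\Phi_t+x\Phi_x-2\Phi$ solve (\ref{lin}), because $\Phi_{tt}$ jumps by $-2\sign\Phi_t$ at integer times. Both have $V_n=0$, and their only nonzero coefficients are $u^1_n=-\sqrt2(-1)^n$ and $u_n^1=-\sqrt2\,n(-1)^n$, respectively. The first mode is periodic and the second grows linearly.

Subtract from $\eta$ the combination of these two modes that removes $c_1$ and $c_2$. By (\ref{pars}), (\ref{bdd}) and $V_n=\pm V_0$, all kicks of the remaining solution are bounded in $L^2$ by $C\|\eta\|_{1/2}$. That solution is the sum of the free evolutions of its initial data and of at most $1+|t|$ kicks. This proves (\ref{growth}). In particular the evolution operator over one period and its inverse both have spectral radius 1.

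It remains to find the eigenvalues. If $\eta$ vanishes at all integer times, then there are no kicks, $\eta$ is odd about every integer time, and hence it is 2-periodic. By (\ref{step}) and (\ref{rec}) this happens whenever $\eta(x,0)=0$ and $\int_{x_-}^{x_+}\eta_t(x,0)\,dx=0$ for all $\tau$. These infinitesimal rearrangements form an infinite-dimensional space with multiplier 1.

Suppose now that $\eta(x,t+2)=\mu\eta(x,t)$ with $\mu\ne1$ and $\eta\neq0$. Then $V_n=0$, so $W=0$. By the preceding paragraph, $\eta$ is determined by the sequence $U_n$. The homogeneous solutions of (\ref{modes}) for $m\geq 2$ are $e^{\pm in\alpha_m}$ with $\cos\alpha_m=-1/m$, while $m=1$ allows only $\mu=1$. So $\mu$ is one of the numbers (\ref{mu}). These numbers are distinct, and each has at most one eigenvector up to a factor.

Conversely, choose the data
\[
\eta(x_\pm,0)=\tfrac12a_m(\tau),\qquad \eta_t(x_\pm,+0)=-\tfrac12e^{i\alpha_m}b_m'(\tau).
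\]
Then $V_n=0$ and $U_{n+2}=\mu U_n$ with $\mu=e^{2i\alpha_m}$. The solution $\zeta(x,t)=\eta(x,t+2)-\mu\eta(x,t)$ vanishes at integer times, so it is 2-periodic. Thus $\eta+\zeta/(\mu-1)$ is an eigenvector. Complex conjugation gives the other one. This completes the proof of Theorem 2.

\section{The distance from the oscillon}

Let $\varphi$ be any solution of (\ref{sg}). Put
\[
w=\varphi-\Phi,\qquad d=\sign\varphi-\sign\Phi ,
\]
so that $w_{tt}-w_{xx}=-d$. Note that $|d|\le2$, and that $d=0$ wherever $|w|<|\Phi|$. We measure the distance by
\begin{equation}\label{N}
N(t)=\int(w_t^2+w_x^2)\,dx+\int_{x\notin I_t}|w|\,dx .
\end{equation}
The second term is the potential energy outside the oscillon. The perturbation need not be smooth, and it may extend beyond the borders.

\begin{theorem}
Assume (\ref{gam}). Every solution of (\ref{sg}) satisfies
\[
N(t)\le C^{1+|t|}N(1/2)\qquad\mbox{for all }t .
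\]
In particular, $\Phi$ is the only solution with its Cauchy data at $t=1/2$.
\end{theorem}

We use a relative energy in the spirit of Dafermos and DiPerna \cite{Daf}. It fails near the lines $t=n$, where it is of first order in $w$. Thin lenses around these lines will be treated separately.

Fix a small $\kappa\le1/8$, to be specified below. For a graph $\Sigma$ given by $t=\sigma(x)$, $|\sigma'|\le\kappa$, let $N(\Sigma)$ be the expression (\ref{N}) with the integrands taken on $\Sigma$. At an exterior point or a border point of $\Sigma$, integration along the exterior half-line gives
\[
|w|^{3/2}\le\tfrac32\int|w|^{1/2}\,\Big|\frac{dw}{dx}\Big|\,dx\le CN(\Sigma).
\]
Integrating further from the border inwards we obtain, on all of $\Sigma$,
\begin{equation}\label{point}
|w|\le C\big(N(\Sigma)^{2/3}+N(\Sigma)^{1/2}\rho^{1/2}\big).
\end{equation}

\medskip\noindent\emph{Crossing a lens.} Let $r_n(x)=\rho(x,n)$ and $\Lambda_n=\{|t-n|\le\kappa r_n(x)\}$. Outside the oscillon $\Lambda_n$ reduces to the line $t=n$. We claim that any two graphs $\Sigma,\Sigma'\subset\Lambda_n$ with slopes at most $\kappa$ satisfy
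\begin{equation}\label{lens}
N(\Sigma')\le CN(\Sigma).
\end{equation}
By symmetry we may take $n=0$. Write $r=r_0$. From (\ref{low}), $|\Phi|\ge r|t|/8$ in $\Lambda_0$. For $0<x<2$ let $h(x)$ be the largest $|t|$ such that $(x,t)\in\Lambda_0$ and $|\Phi|\le|w|$ at that point, and put $h=0$ elsewhere. Then $h\le\kappa r$, and in the interior of the lens $d$ is supported in the layer $|t|\le h(x)$.

Let $G=|w_t|+|w_x|$ on $\Sigma$. Let $w_*$ be the larger of $|w(0,0)|$ and $|w(2,0)|$, so that $w_*\le CN(\Sigma)^{2/3}$. The characteristic triangle between a point $(x,t)$ of the lens and $\Sigma$ lies in the lens, over the interval $|y-x|\le4\kappa r(x)$. We apply d'Alembert's formula to it, and estimate $w$ on $\Sigma$ by integrating from the nearer end of the lens. This gives
\[
|w(x,t)|\le w_*+Cr\hat G(x)+C\kappa r\hat h(x),
\]
with constants independent of $\kappa$. Taking $|t|=h(x)$ we find
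\[
h\le C\min(r,w_*/r)+C\hat G+C\kappa\hat h .
\]
The squared $L^2$ norm of $\min(r,w_*/r)$ is at most $Cw_*^{3/2}\le CN(\Sigma)$. By the maximal theorem the last term can be absorbed if $\kappa$ is small enough. We fix such a $\kappa$ and obtain $\|h\|_2^2\le CN(\Sigma)$.

Along the ray $x+t=z$, the function $w_t+w_x$ changes inside the lens by at most $2T(z)$, where $T(z)$ is the measure of $\{x:|z-x|\le h(x)\}$. For any $u\ge0$,
\[
\int Tu\,dz=\int dx\int_{|z-x|\le h(x)}u(z)\,dz\le2\int h\hat u\,dx\le C\|h\|_2\|u\|_2 .
\]
Hence $\|T\|_2\le C\|h\|_2$. The other family of rays is treated in the same way. Outside the oscillon the two graphs coincide, so (\ref{lens}) follows.

\medskip\noindent\emph{Between two lenses.} For $0\le t\le1$ let $\Sigma_t$ be the graph of
\[
\sigma_t(x)=\min\big(\max(t,\kappa r_0(x)),\,1-\kappa r_1(x)\big).
\]
These graphs sweep out the region $R$ between $\Lambda_0$ and $\Lambda_1$, and $\Sigma_{1/2}$ is the line $t=1/2$. In $R$ we have $\theta\ge c\rho$, so $|\Phi|\ge c\rho^2$ by (\ref{low}). Combining this with (\ref{point}) we see that on $\Sigma_t$
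\begin{equation}\label{bad}
|\Phi|\le|w|\quad\mbox{implies}\quad\rho\le CN(\Sigma_t)^{1/3}.
\end{equation}

Let $X=\partial_t+\gamma'(t)\partial_x$, a timelike vector field tangent to both borders. Put $P=w_t+w_x$, $Q=w_t-w_x$ and $D=|\varphi|-\varphi\sign\Phi\ge0$. Since $X\sign\Phi=0$ for $0<t<1$, we have $XD=d\,X\varphi$. Together with the equation for $w$ this gives
\begin{multline}\label{rel}
(\partial_t-\partial_x)\frac{(1+\gamma')P^2}4+(\partial_t+\partial_x)\frac{(1-\gamma')Q^2}4+\partial_tD+\partial_x(\gamma'D)\\
=\frac{\gamma''}4(P^2-Q^2)+d\,X\Phi .
\end{multline}
The flux of this current through $\Sigma_t$ is
\[
F(t)=\int dx\Big[\frac{(1+\gamma')(1+\sigma_t')P^2+(1-\gamma')(1-\sigma_t')Q^2}4+(1-\gamma'\sigma_t')D\Big].
\]
Outside the oscillon $D=|w|$. Inside, $D\le2|w|$, and $D=0$ unless $|\Phi|\le|w|$. By (\ref{point}) and (\ref{bad}) the interior integral of $D$ is at most $CN(\Sigma_t)$. Therefore $cN(\Sigma_t)\le F(t)\le CN(\Sigma_t)$.

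The term $d\,X\Phi$ vanishes outside the oscillon. Inside, $d\ge0$, so we need only an upper bound on $X\Phi$. In general $|X\Phi|\le C\rho$. Moreover, with $c_0=1-\max|\gamma'|$,
\begin{equation}\label{XPhi}
X\Phi\le C\rho^2\qquad\mbox{if }\rho\le c_0(1-t).
\end{equation}
To see this near the left border, note that by (\ref{pqPhi})
\[
\partial_xX\Phi=-\tfrac12\big[(1+\gamma'(t))f'(x+t)+(1-\gamma'(t))f'(x-t)\big].
\]
The condition on $\rho$ ensures that $x+t=\gamma(t_+)+t_+$ for some $t_+\in[t,1]$ with $t_+-t\le\rho/c_0$. Hence $f'(x+t)=1/(1+\gamma'(t_+))$, and the first term in the bracket is $1+O(\rho)$. If $x-t>0$, the second term is positive. If $x-t<0$, then $x-t=\gamma(t_-)-t_-$ with $0\le t-t_-\le\rho/c_0$. In that case $f'(x-t)=-1/(1-\gamma'(t_-))$, and the second term is $-1+O(\rho)$. Thus $\partial_xX\Phi\le C\rho$. Integration from the border, where $X\Phi=0$, gives (\ref{XPhi}). The right border is its mirror image.

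Now integrate (\ref{rel}) over the region between $\Sigma_{t_0}$ and $\Sigma_t$, where $t_0\le t$. Its slice at a time $s$ is contained in $\Sigma_s$. On this slice $d$ is supported in $\rho\le CF(s)^{1/3}$, by (\ref{bad}). So the integral of $d\,X\Phi$ over the slice is always at most $CF^{2/3}$. By (\ref{XPhi}) it is at most $CF$ when $1-s>C_1F^{1/3}$, for a suitable constant $C_1$. Hence
\[
F(t)\le F(t_0)+C\int_{t_0}^t\Big(F+F^{2/3}\,\mathbf 1_{\{1-s\le C_1F^{1/3}\}}\Big)ds .
\]
Denote by $Y(t)^3$ the right side increased by an arbitrarily small positive number. Then
\[
Y'\le CY+C\,\mathbf 1_{\{1-t\le C_1Y\}} .
\]
Let $t_*\le1$ be the first time at which $1-t\le C_1Y(t)$. Up to that time $Y\le CY(t_0)$. Afterwards $Y\le C\,(Y(t_*)+1-t_*)\le CY(t_*)$. We conclude that
\begin{equation}\label{cell}
N(\Sigma_t)\le CN(\Sigma_{t_0}),\qquad 0\le t_0\le t\le1 .
\end{equation}

Any other half-period is of the same form, up to the sign of the field and the replacement of $\gamma(t)$ by $\gamma(1-t)$. Starting at $t=1/2$ we apply (\ref{cell}) and (\ref{lens}) alternately. A time slice with $0\le t\le1$ is covered by $\Sigma_t$ and by the graphs of $\min(t,\kappa r_0)$ and $\max(t,1-\kappa r_1)$, which lie in the lenses. The same is true in every half-period. This proves Theorem 3 for $t\ge1/2$, and the reflection $t\to1-t$ gives the remaining times.

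\section{Accuracy of the linear approximation}

We can now connect (\ref{lin}) with the nonlinear equation. Let $N(1/2)=\varepsilon^2$ with $\varepsilon\le1$. Let $\ell(x)$ be the affine function that agrees with $w(x,1/2)$ at the ends of $I_{1/2}$. By (\ref{point}), $|\ell|\le C\varepsilon^{4/3}$ on $I_{1/2}$. Define $\eta$ as the solution of (\ref{lin}) with the data $\eta=w-\ell$, $\eta_t=w_t$ on $I_{1/2}$ at $t=1/2$. Then $\|\eta\|_{1/2}\le C\varepsilon$.

\begin{theorem}
Assume (\ref{gam}). For every such solution $\varphi$ and all $t$,
\begin{equation}\label{err}
\|\varphi-\Phi-\eta\|_{L^2(\mathbb R)}\le C^{1+|t|}\varepsilon^{4/3},\qquad
\sup_x|\varphi-\Phi-\eta|\le C^{1+|t|}\varepsilon^{7/6}.
\end{equation}
Consequently,
\begin{equation}\label{final}
\sup_x|\varphi-\Phi|\le C(1+|t|)\,\varepsilon\qquad\mbox{for }|t|\le c\ln(1/\varepsilon).
\end{equation}
\end{theorem}

Only the first estimate needs work. The second follows from it, Theorems 2 and 3, and the inequality $\sup|u|^2\le2\|u\|_2\|u_x\|_2$. Then (\ref{final}) follows from (\ref{growth}). Outside the oscillon $\eta=0$ and $\int w^2dx\le CN^{5/3}$ by (\ref{point}). So it suffices to estimate $w-\eta$ on $I_t$. By time reflection and continuity we may consider a noninteger time $t_1>1/2$.

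We use duality. Take $\psi\in L^2(I_{t_1})$ of norm 1. Let $\xi$ solve (\ref{lin}) for $t\le t_1$ with $\xi=0$, $\xi_t=\psi$ at $t_1$, and put $\xi=0$ for $t>t_1$. The form $\int_{I_t}(\eta\xi_t-\eta_t\xi)\,dx$ is conserved up to the time $t_1$, also across the kicks. Green's formula for $w$ and $\xi$ then gives
\begin{multline}\label{green}
\int_{I_{t_1}}(w-\eta)\psi\,dx=\int_{I_{1/2}}\ell\,\xi_t\,dx+\int_{1/2}^{t_1}(1-\gamma'^2)\big[w\xi_x\big]_{x=\gamma}^{x=\gamma+2}\,dt\\
+\sum_{n\ge1}\Big(\iint_{|t-n|\le1/2}d\,\xi\,dx\,dt-2\int_{I_n}\frac{w\xi}{|\Phi_t|}\Big|_{t=n}dx\Big).
\end{multline}

For $1/2\le t\le t_1+1$, both $\|\xi\|_t$ and $N(t)/\varepsilon^2$ are at most $C^{1+t_1}$. Such factors are allowed in (\ref{err}), and the sum has at most $1+t_1$ nonzero terms. It is therefore enough to bound the contribution of one strip $|t-n|\le1/2$ by $C\varepsilon^{4/3}$, assuming that $N\le\varepsilon^2$ and $\|\xi\|_t\le1$ in it. Here the rescaled $\varepsilon$ may be any positive number. We shift the strip to $n=0$, and write $r=r_0(x)$ and $f=|\Phi_t(x,0)|\ge r/2$.

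The energy bounds and (\ref{point}) imply that in the strip
\begin{equation}\label{hold}
\begin{gathered}
|w|\le C(\varepsilon^{4/3}+\varepsilon\rho^{1/2}),\qquad |\xi|\le C\rho^{1/2},\\
|w(x,t)-w(x,0)|\le C\varepsilon|t|^{1/2},\qquad|\xi(x,t)-\xi(x,0)|\le C|t|^{1/2}.
\end{gathered}
\end{equation}
The second line is obtained by comparing point values with averages over an $x$-interval of length $|t|$. Moreover, on each side of $t=0$ we have $\xi=A(x+t)+B(x-t)$ inside the oscillon, with $\|A'\|_2+\|B'\|_2\le C$. So $\xi_x$ is bounded in $L^2(dt)$ on every curve $x=\gamma(t)+y$, $0\le y\le2$. This has two consequences. The first two terms in (\ref{green}) are $O(\varepsilon^{4/3})$, because $\ell$ and the border values of $w$ are of this size. Also,
\begin{equation}\label{layer}
\iint_{\rho\le\delta}|\xi|\,dx\,dt\le C\delta^2\qquad\mbox{for every }\delta>0 .
\end{equation}

Take $\delta=L\varepsilon^{2/3}$ with a large constant $L$, and consider the wedge
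\[
{\cal B}=\{r\ge2\delta,\ |t|\le r/4\}.
\]
In it $\rho$ is comparable to $r$ and larger than $\delta$. At any point with $\rho\ge\delta$ and $d\ne0$, (\ref{low}) and (\ref{hold}) give
\begin{equation}\label{thin}
\min(\rho,|t|)\le C\varepsilon\rho^{-1/2}\le CL^{-3/2}\rho\le\rho/8 ,
\end{equation}
if $L$ is large enough. Hence all points with $\rho>4\delta$ and $d\neq0$ lie in ${\cal B}$. By (\ref{layer}), the integral of $d\,\xi$ over the complement of ${\cal B}$ is $O(\varepsilon^{4/3})$. The part $r<2\delta$ of the kick term in (\ref{green}) is at most $C\varepsilon^{4/3}\int_0^1r^{-1/2}dr$.

It remains to compare the two integrals at a fixed $x$ with $r\ge2\delta$. Such points exist only if $\varepsilon\le1$. Put $w_0=w(x,0)$ and
\[
d_0(t)=\sign(w_0-ft)-\sign(-ft),\qquad \int d_0\,dt=\frac{2w_0}f .
\]
By (\ref{hold}) and (\ref{thin}), inside the wedge both $d$ and $d_0$ are supported in $|t|\le t_*=C\varepsilon r^{-1/2}$, and $t_*\le r/4$ for large $L$. On this interval $\Phi=-ft+O(t^2)$, so
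\[
\varphi=w_0-ft+O(\varepsilon t_*^{1/2}+t_*^2).
\]
Therefore $d=d_0$ except on a set of times of measure at most $C(\varepsilon t_*^{1/2}+t_*^2)/r$. Using (\ref{hold}) once more,
\begin{align*}
\Big|\int_{|t|\le r/4}d\,\xi\,dt-\frac{2w_0\,\xi(x,0)}f\Big|
&\le Cr^{-1/2}(\varepsilon t_*^{1/2}+t_*^2)+Ct_*^{3/2}\\
&\le C\big(\varepsilon^{3/2}r^{-3/4}+\varepsilon^2r^{-3/2}\big).
\end{align*}
The integral of the right side over $r\ge2\delta$ is at most $C(\varepsilon^{3/2}+\varepsilon^{5/3})\le C\varepsilon^{4/3}$. Thus every term in (\ref{green}) has the required size. Taking the supremum over $\psi$ completes the proof of Theorem 4.

\section{Conclusion}

We have shown that the finite energy solutions which leave the vacuum configuration at one instant and return to it at another, keeping one sign, are exactly the finite chains of swaying oscillons. Their energy is an integer multiple of $T^3/24$, where $T$ is the period. The hidden symmetry suspected in \cite{AS} is rearrangement of the initial velocity.

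The degeneracy extends to the small vibrations. All oscillons with smooth subluminal borders have the same Floquet multipliers (\ref{mu}), and none of them has an exponentially growing linear mode. The lowest internal mode, $m=2$, repeats itself after exactly three periods, and the higher multipliers accumulate at $-1$. Theorem 4 shows that these modes govern small perturbations of the full equation. This answers the question of \cite{AKT} about what happens to a perturbation at the zeros of the field: to leading order it is reflected at the borders and kicked at the instants when the field changes sign.

Several problems remain open. Theorem 1 does not exclude periodic solutions with curved nodal lines. Theorems 2--4 do not cover borders that reach the speed of light, such as the case $|v|=1$ of \cite{AS}. Finally, the nonlinear bound (\ref{final}) is proved only for times of order $\ln(1/\varepsilon)$, and we do not claim orbital stability for all times. The exponent $4/3$ in (\ref{err}) comes from a layer of width $\varepsilon^{2/3}$ at the borders, which is also the size of an oscillon of energy $\varepsilon^2$. A theory of longer times would presumably have to describe the emission of small oscillons from this layer.

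\end{document}
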